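# Invariant measures and diffusions with form-bounded drift: the sharp threshold in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=\operatorname{div}(M\nabla\,\cdot)+b\cdot\nabla$ on $\mathbb R^d$, where $M$ is measurable, locally bounded and locally uniformly elliptic, and $b$ is locally form-bounded with form-bound $\delta$. If $\delta<4\big(\frac{d-1}{d-2}\big)^2$, we construct an infinitesimally invariant measure $m$ and an irreducible strong Feller diffusion whose density with respect to $m$ has two-sided Gaussian bounds. Under an integrability condition on $\operatorname{div}M$, the diffusion solves the associated Itô equation from every starting point. The constant is optimal for every $d\ge3$. Previous constructions for general form-bounded drifts required $\delta<4$.

## 1. Introduction

Let $d\ge2$ and
$$Lf=\operatorname{div}(M\nabla f)+b\cdot\nabla f,\qquad M=A+C,\quad A^T=A,\quad C^T=-C,$$
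with Borel coefficients. Write $|\xi|_A^2=A\xi\cdot\xi$ and $B_R=B_R(0)$.

**Hypothesis $(H_\delta)$.** For every $R$ there is $\Lambda_R$ such that $A\ge\Lambda_R^{-1}I$ and $|M|\le\Lambda_R$ on $B_R$, and
$$\int |b|_{A^{-1}}^2\varphi^2\,dx\le\delta\int|\nabla\varphi|_A^2\,dx+\Lambda_R\int\varphi^2\,dx,\qquad\varphi\in C_c^\infty(B_R).\tag{1}$$
The hypothesis is *uniform* if $\Lambda_R=\Lambda$ is independent of $R$.

A function $h$ is *locally form-bounded* if, for every $R$, there is $K_R$ with $\int h^2\varphi^2\le K_R\int(|\nabla\varphi|^2+\varphi^2)$ on $C_c^\infty(B_R)$.

Drifts in $L^p_{\rm loc}$ with $p>d$, or with $p=d\ge3$, satisfy (1) for every $\delta>0$. If $A=I$, $d\ge3$ and $|b|\le\kappa/|x|$, Hardy's inequality gives (1) with $\delta=4\kappa^2/(d-2)^2$.

### Previous results

Lee and Trutnau [1], extending [2], assume that $M$ is continuous, locally uniformly elliptic and in $H^{1,2}_{\rm loc}$, and that $b\in L^p_{\rm loc}$ with $p>d$. This is their assumption (a). They construct an infinitesimally invariant measure and an irreducible strong Feller semigroup. Their further assumption (b) is that the Itô drift lies in $L^q_{\rm loc}$ with $q=pd/(p+d)>d/2$. It yields a Hunt process solving the SDE. See [3] for recent elliptic results with $L^d$ drifts under divergence conditions.

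For general form-bounded drifts, the best known condition is $\delta<4$. For $M=I$, Kinzebulatov and Semënov proved weak existence [4] and constructed a Feller semigroup [5] under this condition. At $\delta=4$ there is a semigroup in an Orlicz space [5]. Kinzebulatov and Vafadar [6] added divergence-free $\mathrm{BMO}^{-1}$ drifts and some discontinuous diffusion coefficients, again with $\delta<4$. These papers compare the constant $4$ with a counterexample at $4(\frac d{d-2})^2$, which gives sharpness only as $d\to\infty$.

Gaussian bounds are known under additional conditions on $\operatorname{div}b$ [7], and weighted bounds are known for the Hardy drift itself [8]. Under the pointwise condition $|b|\le\kappa/|x|$, Boccardo and Orsina [9] solved elliptic Dirichlet problems for $\kappa<d-1$.

### New results

Set
$$\delta_d=4\Big(\frac{d-1}{d-2}\Big)^2,\qquad \theta=\frac{2d}{(d-2)\sqrt\delta},\qquad\theta'=\frac{\theta}{\theta-1}.$$
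For $d=2$, read $\delta_2=\theta=\infty$ and $\theta'=1$. In Theorems 1–3 we assume **$(H_\delta)$ with $0<\delta<\delta_d$**. Then $\theta>d/(d-1)$.

**Theorem 1 (invariant measure).** There are $p_0>1$ and an a.e. positive $\rho\in W^{1,p_0}_{\rm loc}$, with $\rho b\in L^{p_0}_{\rm loc}$, such that $m=\rho\,dx$ is infinitesimally invariant:
$$\operatorname{div}J=0\ \text{ in }\mathcal D'(\mathbb R^d),\qquad J:=\rho b-M^T\nabla\rho.$$
Moreover, $\rho$ is locally a Muckenhoupt $A_2$ weight, and $\rho,\rho^{-1}\in L^a_{\rm loc}$ for all $a<\theta$.

**Theorem 2 (diffusion).** For the measure $m$ constructed in Theorem 1, there is a Hunt process $(X,\mathbb P_x)$ on $\mathbb R^d$, with lifetime $\zeta$ and paths continuous in the one-point compactification, that has the following properties.

(i) Its transition function is $P_t(x,dy)=p(t,x,y)\,m(dy)$, where $p$ is strictly positive and locally Hölder continuous, and $\int p(t,x,y)\,m(dx)\le1$. For $f\in L^1(m)+L^\infty(m)$, the function $P_tf(x)$ is locally Hölder continuous on $(0,\infty)\times\mathbb R^d$.

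(ii) For every $R$ there is $N$ such that, for $x,y\in B_R$ and $0<t\le1$,
$$\frac{e^{-N|x-y|^2/t}}{N\,m(B_{\sqrt t}(y))}\le p(t,x,y)\le\frac{N\,e^{-|x-y|^2/(Nt)}}{m(B_{\sqrt t}(y))}.\tag{2}$$

(iii) For $q>\max(d/2,\theta')$ and $f$ vanishing outside $B_R$,
$$\sup_{x\in B_R}\mathbb E_x\int_0^{T\wedge\zeta}|f(X_t)|\,dt\le N_{R,T,q}\|f\|_{L^q(dx)}.$$
The left side is also finite for every locally form-bounded $f$ vanishing outside $B_R$.

(iv) If $(H_\delta)$ is uniform, then $N$ in (2) is independent of $R$, $(P_t)$ is a conservative Feller semigroup, and $m$ is invariant.

(v) The process is determined by $L$ and $m$ as follows. The form
$$\mathcal E(u,v)=\int M\nabla u\cdot\nabla v\,dm-\int v\,J\cdot\nabla u\,dx$$
extends continuously from $C_c^\infty(B_k)$ to the weighted Sobolev space $H^1_0(B_k,m)$. For $\alpha>0$ and $f\in C_c^\infty$, there is a unique $u^k\in H^1_0(B_k,m)$ with
$$\mathcal E(u^k,v)+\alpha\int u^kv\,dm=\int fv\,dm,\qquad v\in H^1_0(B_k,m),$$
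and $u^k\to\int_0^\infty e^{-\alpha t}P_tf\,dt$ a.e. as $k\to\infty$.

Let $g_j=\sum_i\partial_iM_{ij}$ in the sense of distributions, and let $G=b+g$. Then $Lf=\operatorname{tr}(A\nabla^2f)+G\cdot\nabla f$.

**Theorem 3 (SDE).** Suppose that $g$ is the sum of a locally form-bounded field and a field in $L^q_{\rm loc}$, $q>\theta'$. Then $L\varphi\in L^1(m)$ and $\int L\varphi\,dm=0$ for all $\varphi\in C_c^\infty$.

Let $\sigma$ be Borel with $\sigma\sigma^T=2A$. For every $x$ there is a Brownian motion $W$, on an extension of the probability space, such that $\mathbb P_x$-a.s.
$$X_t=x+\int_0^t\sigma(X_u)\,dW_u+\lim_{s\downarrow0}\int_s^tG(X_u)\,du,\qquad0<t<\zeta.$$
The integrals over $[s,t]$ converge absolutely. If also $q>d/2$, then $\int_0^t|G(X_u)|\,du<\infty$ for $t<\zeta$, so $X$ is a weak solution in the usual sense. This holds in particular for $M=I$.

**Theorem 4 (sharpness).** Let $d\ge3$, $M=I$ and $b(x)=-(d-1)x/|x|^2$, with $b(0)$ arbitrary. Then $(H_{\delta_d})$ holds, but:

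(i) There is no nonzero positive Radon measure $\mu$ with $b\in L^1_{\rm loc}(\mu)$ and $\int L\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty$.

(ii) For no starting point does $dX=b(X)\,dt+\sqrt2\,dW$ have a weak solution in the usual sense, even if explosion to infinity is allowed.

Thus the exact threshold is $\delta_d$. In dimension three, the admissible range grows from $\delta<4$ to $\delta<16$. For $M=I$, rearrangement and Hardy's inequality show that the theorems cover every weak-$L^d$ drift with
$$\sup_{\lambda>0}\lambda\,|\{|b|>\lambda\}|^{1/d}<(d-1)|B_1|^{1/d},$$
and this constant is optimal. The condition $\delta<4$ gives $d-2$ in place of $d-1$.

Assumption (a) of [1] implies $(H_\delta)$ for every $\delta>0$, and $g\in L^2_{\rm loc}$. So the Hunt process exists without assumption (b), which is used only for absolute convergence of the drift integral at time zero.

We do not claim uniqueness of $m$ or uniqueness in law. We also do not treat the time-dependent drifts of [4] or the unbounded stream matrices of [6].

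### Method and conventions

As in [10, 1], we write
$$\rho Lu=\operatorname{div}(\rho M\nabla u)+J\cdot\nabla u.\tag{3}$$
For $\delta\ge4$, the field $J/\rho$ and the logarithmic derivative of $\rho$ are no longer controlled in $L^2_{\rm loc}(m)$, so the theory of [10] does not apply. The key observation is that small positive and negative powers of $\rho$ still satisfy energy estimates. For $\delta<\delta_d$, these give the $A_2$ property and a scale-invariant $L^1$ bound on $J$. Those two facts suffice for Moser's method [11] in the measure $m$.

Using an adjoint solution as a Muckenhoupt weight is an idea from the theory of nondivergence equations [12, 13]. Our treatment of $J$ is a weighted counterpart of estimates for divergence-free drifts in [14, 15].

In §§2–5, except in the proof of Theorem 1, the coefficients are smooth and $\rho$ is a smooth positive solution of $\operatorname{div}J=0$ on $\mathbb R^d$. Such a solution exists by [1, Theorem 3.6] and elliptic regularity.

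We state the estimates in these sections under the uniform hypothesis. The constants $N,c,\gamma>0$ depend only on $d,\delta,\Lambda$ and the stated parameters, never on smoothness. All proofs are local. Under the general hypothesis they give the same estimates for points and balls in $B_R$, with $\Lambda$ replaced by $\Lambda_{R'}$ for some $R'=R'(R,d)$. The rescaling $x=x_0+ry$, $r\le1$, preserves the hypothesis.

We write
$$[f]_{a,B}=\Big(\frac1{|B|}\int_B|f|^a\,dx\Big)^{1/a},\qquad\langle f\rangle_B=\frac1{m(B)}\int_Bf\,dm.$$

## 2. The invariant density

**Lemma 1.** Fix $r_0$. For every ball $B$ of radius $r\le r_0$ and every $1\le a<\theta$,
$$[\rho]_{a,B}[\rho^{-1}]_{a,B}\le N,\qquad[\rho]_{a,B}\le N[\rho]_{1,B}.\tag{4}$$
There is $p_0=p_0(d,\delta)>1$ such that
$$[h\rho]_{p_0,B}\le Nr^{-1}[\rho]_{1,B}\tag{5}$$
for $h=|b|+|\nabla\log\rho|$. The same holds for any locally form-bounded $h$, with $N$ depending also on its form constant on $2B$. In particular,
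$$\int_B|J|\,dx\le Nr^{-1}m(B).\tag{6}$$

*Proof.* **Energy estimate.** Let $|s|<2/\sqrt\delta$, $s\ne1$, and $\eta\in C_c^\infty$. Put $v=\nabla\log\rho$. Testing $\operatorname{div}J=0$ with $\rho^{s-1}\eta^2$ gives
$$(s-1)\int\eta^2\rho^s\big(|v|_A^2-b\cdot v\big)=-2\int\eta\rho^s(M^Tv-b)\cdot\nabla\eta.$$
Set
$$I_1^2=\int\eta^2\rho^s|v|_A^2,\qquad I_2^2=\int\eta^2\rho^s|b|_{A^{-1}}^2,\qquad I_0^2=\int\rho^s(\eta^2+|\nabla\eta|^2).$$
Divide the identity by $s-1$, whose sign is irrelevant, and apply (1) to $\eta\rho^{s/2}$. This gives
$$I_1^2\le I_1I_2+N(I_1+I_2)I_0,\qquad I_2\le\tfrac12|s|\sqrt\delta\,I_1+NI_0.$$
Since $|s|\sqrt\delta<2$, we obtain $I_1+I_2\le NI_0$. Hence
$$\int|\nabla(\eta\rho^{s/2})|^2+\int\eta^2\rho^sh^2\le N\int\rho^s(\eta^2+|\nabla\eta|^2)\tag{7}$$
for $h=|b|+|v|$. The bound on the first term then gives (7) for every locally form-bounded $h$.

**Proof of (4).** By (7) with $s=0$ and Poincaré's inequality, $\log\rho$ has bounded mean oscillation on balls of bounded radius. The John–Nirenberg inequality gives $\varepsilon>0$ with
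$$[\rho]_{\varepsilon,2B}[\rho^{-1}]_{\varepsilon,2B}\le N.$$
Since $a<\theta$, we can choose $1<\chi<d/(d-2)$ with $a/\chi<2/\sqrt\delta$ and $a\chi^{-j}\ne1$ for all $j\ge1$. For $s=a\chi^{-j}$ and fixed $1\le\lambda<\lambda'\le2$, estimate (7) with exponents $\pm s$ and Sobolev's inequality give
$$[\rho^{\pm1}]_{\chi s,\lambda B}\le N[\rho^{\pm1}]_{s,\lambda'B}.$$
Finitely many such steps yield $[\rho^{\pm1}]_{a,B}\le N[\rho^{\pm1}]_{\varepsilon,2B}$. This proves the first inequality in (4). The second follows from $1\le[\rho]_{1,B}[\rho^{-1}]_{a,B}$.

The case $a=1$ is the $A_2$ condition. It implies that $m$ is doubling on balls of bounded radius.

**Proof of (5).** We have
$$2-\theta<\frac2{\sqrt\delta}\iff\delta<\delta_d.$$
Since also $\theta>1$, there is $s\in(0,1)$ with $2-\theta<s<2/\sqrt\delta$. Choose $p_0\in(1,2)$ so close to $1$ that $a:=(2-s)p_0/(2-p_0)<\theta$. By Hölder's inequality, (7), (4) and doubling,
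$$[h\rho]_{p_0,B}\le[h\rho^{s/2}]_{2,B}\,[\rho]_{a,B}^{1-s/2}\le\frac Nr[\rho]_{s,2B}^{s/2}[\rho]_{a,B}^{1-s/2}\le\frac Nr[\rho]_{1,B}.\qquad\square$$

**Proof of Theorem 1.** Let $\phi_\varepsilon$ be a standard mollifier, and put $M_n=M*\phi_{1/n}$ and $b_n=b*\phi_{1/n}$. Since $|b|_{A^{-1}}^2=\sup_\xi(2b\cdot\xi-A\xi\cdot\xi)$, we have
$$|b_n|_{A_n^{-1}}^2\le|b|_{A^{-1}}^2*\phi_{1/n}.$$
Apply (1) to translates of $\varphi$ and average. This shows that the mollified operators $L_n$ satisfy $(H_\delta)$ with constants $\Lambda_{R+1}$.

Let $m_n=\rho_n\,dx$ be infinitesimally invariant for $L_n$, with $\rho_n>0$ and $m_n(B_1)=1$. The $A_2$ condition on $B_R$ gives $1\le m_n(B_R)\le N_R$ for $R\ge1$. By Lemma 1, $\rho_n$ is bounded in $W^{1,p_0}_{\rm loc}$, $\rho_nb_n$ is bounded in $L^{p_0}_{\rm loc}$, and $\rho_n^{\pm1}$ is bounded in $L^a_{\rm loc}$ for every $a<\theta$.

Pass to a subsequence along which $\rho_n\to\rho$ a.e. and weakly in $W^{1,p_0}_{\rm loc}$. Then $\rho>0$ a.e. by Fatou's lemma, and
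$$\rho_n^{\pm1}\to\rho^{\pm1}\ \text{ in }L^a_{\rm loc}\quad(a<\theta),\qquad J_n\rightharpoonup J\ \text{ in }L^{p_0}_{\rm loc}.\tag{8}$$
Here we used that $b_n\to b$ a.e., and that $M_n\to M$ a.e. and locally boundedly. Hence $\operatorname{div}J=0$. Estimates (4) and (6), and (5) for each fixed locally form-bounded $h$, pass to the limit. $\square$

## 3. Two weighted inequalities

We use two classical facts about $A_2$ weights.

* The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^2(\rho\,dx)$ and on $L^2(\rho^{-1}dx)$ [16].
* There is $\chi>1$ such that, for smooth $u$ on a ball $B$ of radius $r$ [17],
$$\big\langle|u-\langle u\rangle_B|^{2\chi}\big\rangle_B^{1/\chi}\le Nr^2\big\langle|\nabla u|^2\big\rangle_B.\tag{9}$$

The constants depend only on $d$ and the $A_2$ constant. Both facts apply locally, because an $A_2$ weight on a cube extends by reflections to an $A_2$ weight on $\mathbb R^d$.

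**Lemma 2.** Let $0\le\eta\le1$ be compactly supported and $1$-Lipschitz, and let $U=\{\eta>0\}$. For smooth $u$ and $0<\varepsilon\le1/2$,
$$\int u^2\eta|J|\,dx\le N\varepsilon\int\eta^2|\nabla u|^2\,dm+\frac N\varepsilon\int_Uu^2\,dm.$$

*Proof.* For $x\in U$ and $j\ge0$, let $B^j(x)$ be the ball with centre $x$ and radius $2^{-j}\varepsilon\eta(x)$. If $y\in B^j(x)$, then $\frac12\eta(x)\le\eta(y)\le\frac32\eta(x)$. Therefore $x\in2B^j(y)\subset4B^j(x)$.

Put $\nu=\eta|J|\,dx$. For $f\ge0$, Fubini's theorem, doubling and (6) give
$$\int_U\langle f\rangle_{B^j(x)}\,\nu(dx)\le N\int_Uf(y)\eta(y)\frac{\int_{2B^j(y)}|J|\,dx}{m(2B^j(y))}\,m(dy)\le\frac{N2^j}\varepsilon\int_Uf\,dm.$$
Let $u_j(x)=\langle u\rangle_{B^j(x)}$, so that $u_j\to u$ on $U$. By Jensen's inequality, (9) and doubling,
$$u_0(x)^2\le\langle u^2\rangle_{B^0(x)},\qquad|u_{j+1}(x)-u_j(x)|^2\le N4^{-j}\varepsilon^2\langle\eta^2|\nabla u|^2\rangle_{B^j(x)}.$$
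Consequently,
$$\|u_0\|_{L^2(\nu)}^2\le\frac N\varepsilon\int_Uu^2\,dm,\qquad\|u_{j+1}-u_j\|_{L^2(\nu)}^2\le N2^{-j}\varepsilon\int\eta^2|\nabla u|^2\,dm.$$
Summing the norms proves the lemma. $\square$

The next inequality is known [18]. We include its short proof.

**Lemma 3.** Let $\eta=(1-|x|)_+$ and $\bar w=\int w\eta^2dm\big/\int\eta^2dm$. For smooth $w$,
$$\int_{B_1}|w-\bar w|^2\,dm\le N\int\eta^2|\nabla w|^2\,dm.$$

*Proof.* Let $w_0$ be the Lebesgue average of $w$ on $B_{1/2}$. On a segment from $x\in B_1$ to a point of $B_{1/2}$, every point $y$ satisfies $|x-y|\le4\eta(y)$. Averaging over these segments gives
$$|w(x)-w_0|\le N\int_{\{y:\,|x-y|\le4\eta(y)\}}|\nabla w(y)|\,|x-y|^{1-d}\,dy.$$
For $f\ge0$ supported in $B_1$, it follows that
$$\int|w-w_0|f\,dx\le N\int\eta|\nabla w|\,\mathcal Mf\,dx\le N\|\eta\nabla w\|_{L^2(m)}\|f\|_{L^2(\rho^{-1}dx)}.$$
Duality proves the inequality with $w_0$ in place of $\bar w$. Finally, doubling gives $|\bar w-w_0|^2\le N\langle|w-w_0|^2\rangle_{B_1}$. $\square$

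## 4. Parabolic estimates

The formal adjoint of $L$ in $L^2(m)$ is given by
$$\rho\widehat Lu=\operatorname{div}(\rho M^T\nabla u)-J\cdot\nabla u.$$
Sections 4 and 5 use only ellipticity, (3), $\operatorname{div}J=0$, (4) and (6). Their results therefore hold for $\widehat L$ as well.

Let $Q_r=Q_r(t_0,x_0)=(t_0-r^2,t_0]\times B_r(x_0)$, with $r\le1$. Solutions and subsolutions of $\partial_tu=Lu$ are understood to be smooth on $(t_0-r^2,t_0]\times\overline{B_r(x_0)}$.

**Lemma 4.** Every nonnegative subsolution satisfies
$$\sup_{Q_{r/2}}u\le\frac N{r^2m(B_r(x_0))}\iint_{Q_r}u\,dm\,dt.$$

*Proof.* Rescale to $Q_1$ and normalize $m(B_1)=1$. Adding a small constant, we may assume $u>0$.

Let $\frac12\le r<r'\le\frac34$ and $K=4/(r'-r)$. Choose a cutoff $0\le\eta\le1$ that equals $1$ on $Q_r$, vanishes near the parabolic boundary of $Q_{r'}$, and satisfies $|\nabla\eta|\le K$ and $|\partial_t\eta|\le K^2$. Test with $u\eta^2\rho$. By (3) and $\operatorname{div}J=0$,
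$$\frac12\frac d{dt}\int u^2\eta^2dm+\int\eta^2|\nabla u|_A^2dm\le K^2\int_{B_{r'}}u^2dm+NK\int u\eta|\nabla u|\,dm+K\int u^2\eta|J|\,dx.$$
Apply Lemma 2 to $\eta/K$, with $\varepsilon$ small, and absorb the gradient terms. We obtain
$$\sup_{t_0-r^2<t\le t_0}\int_{B_r}u^2dm+\iint_{Q_r}|\nabla u|^2\,dm\,dt\le NK^2\iint_{Q_{r'}}u^2\,dm\,dt.$$
With $\lambda=2-1/\chi>1$, estimate (9) and Hölder's inequality now give
$$\Big(\iint_{Q_r}u^{2\lambda}\,dm\,dt\Big)^{1/\lambda}\le NK^2\iint_{Q_{r'}}u^2\,dm\,dt.$$
The powers $u^{\lambda^j}$ are subsolutions too. Iterating over them, with geometrically decreasing gaps between the radii, gives for $S(r)=\sup_{Q_r}u$ and some $\ell>0$
$$S(r)^2\le N(r'-r)^{-\ell}\iint_{Q_{r'}}u^2\,dm\,dt.$$
By Young's inequality,
$$S(r)\le\tfrac12S(r')+N(r'-r)^{-\ell}\iint_{Q_1}u\,dm\,dt.$$
Iterate this along $r_j=\frac34-\frac14\vartheta^j$, where $\vartheta<1$ and $\vartheta^\ell>\frac12$. $\square$

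**Lemma 5.** For every $\beta>0$ there is $c>0$ with the following property. If $u\ge0$ is a solution in $Q_r$ and
$$\int_{t_0-r^2}^{t_0-r^2/2}m\big(B_r(x_0)\cap\{u(t,\cdot)\ge1\}\big)\,dt\ge\beta r^2m(B_r(x_0)),$$
then $u\ge c$ on $Q_{r/4}$.

*Proof.* We may take $Q_r=(0,1]\times B_1$ and $m(B_1)=1$. Let $\Phi(z)=\log(1+1/z)$ and $w=\Phi(u+\varepsilon)\ge0$, where $\varepsilon>0$. Since $\Phi''\ge(\Phi')^2$,
$$\partial_tw\le Lw-|\nabla w|_A^2.$$
Take $\eta$ and $\bar w(t)$ as in Lemma 3, and put $E(t)=\int\eta^2|\nabla w|^2dm$. By $\operatorname{div}J=0$, (6), and Lemmas 2 and 3,
$$\Big|\int\eta^2J\cdot\nabla w\,dx\Big|\le2\int|w-\bar w|\,\eta|J|\,dx\le N\Big(\int|w-\bar w|^2\eta|J|\,dx\Big)^{1/2}\le NE^{1/2}.$$
Testing the inequality for $w$ with $\eta^2\rho$ therefore gives $\bar w'\le N_1-cE$.

Let $\mu(t)=m(B_1\cap\{u(t,\cdot)\ge1\})$. On this set $w\le\log2$, so Lemma 3 gives $E\ge c\mu(\bar w-\log2)_+^2$. Hence $z=\bar w-\log2-N_1t$ satisfies
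$$z'\le-c\mu z_+^2.$$
If $z(t)>0$, then $z>0$ on $(0,t]$. Integrating $(1/z)'\ge c\mu$ then gives $1/z(t)\ge c\int_0^t\mu$.

Thus $\bar w(t)\le N$ for $t\ge1/2$, with $N$ depending on $\beta$. Since $\int_{B_{1/2}}w\,dm\le4\bar w$, Lemma 4 gives $w\le N$ on $Q_{1/4}$. Let $\varepsilon\downarrow0$. $\square$

If $0\le u\le2$ is a solution, Lemma 5 with $\beta=1/4$ applies to $u$ or to $2-u$. Hence $\operatorname{osc}_{Q_{r/4}}u\le(1-c)\operatorname{osc}_{Q_r}u$ for every bounded solution. By iteration,
$$|u(t,x)-u(t',x')|\le N\Big(\frac{|x-x'|+|t-t'|^{1/2}}r\Big)^\gamma\sup_{Q_r}|u|\qquad\text{on }Q_{r/2}.\tag{10}$$

## 5. Exit times and kernels

The coefficients are still smooth. Let $\tau_D$ be the exit time of the $L$-diffusion from a ball $D$. Let $p^D(t,x,y)$ be the density, with respect to $m$, of the diffusion killed at $\tau_D$.

We use the following classical facts. The kernel $p^D(t,y,x)$ is the corresponding kernel of $\widehat L$, so $p^D$ has $m$-integral at most one in each space variable. Extended by zero to $t\le0$, it is smooth away from $\{t=0,\ x=y\}$. There it solves the $L$-equation in $(t,x)$ and the $\widehat L$-equation in $(t,y)$.

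**Lemma 6.** For $0<t\le1$ and $\ell>0$,
$$\mathbb P_x(\tau_{B_\ell(x)}\le t)\le Ne^{-c\ell^2/t}.\tag{11}$$
Suppose that $x,y$ have distance at least $3$ from $D^c$. Then $p^D$ satisfies (2), and for all $t>0$
$$p^D(t,x,y)\le\frac N{m(B_r(y))},\qquad r=1\wedge\max(\sqrt t,|x-y|),\tag{12}$$
$$p^D(t,x,y)\ge\frac{c^{\,j}}{m(B_{\sqrt{t/j}}(y))},\qquad j=1+\big\lfloor t+144|x-y|^2/t\big\rfloor.\tag{13}$$
The constants are independent of $D$.

*Proof.* **Exit times.** Let $r\le1$. The function $\mathbb P_y(\tau_{B_r(x)}\le t)$, extended by zero to $t\le0$, is a solution in $\mathbb R\times B_r(x)$. Lemma 4 on $Q_{r/2}(t,x)$ gives $\mathbb P_x(\tau_{B_r(x)}\le t)\le Nt/r^2$. Fix $\varepsilon\le1/4$ so that
$$\mathbb P_x(\tau_{B_r(x)}\le\varepsilon r^2)\le1/4.\tag{14}$$
For $\lambda=2/(\varepsilon r^2)$, we then have $\mathbb E_x\exp(-\lambda\tau_{B_r(x)})\le\frac14+e^{-2}<\frac12$. The strong Markov property gives
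$$\mathbb P_x(\tau_{B_\ell(x)}\le t)\le e^{\lambda t}2^{-\lfloor\ell/r\rfloor}\le2\exp\Big(\frac{2t}{\varepsilon r^2}-\frac\ell{2r}\Big).$$
Taking $r=8t/(\varepsilon\ell)$ proves (11) when this value is at most $1$. Otherwise $\ell^2/t\le64/\varepsilon^2$, and (11) is trivial.

**Upper bounds.** With $r$ as in (12), the closure of $Q_{r/2}(t,y)$ does not contain $(0,x)$. Lemma 4 for $\widehat L$, applied to $p^D(\cdot,x,\cdot)$, gives (12). For $t\le1$, the same lemma on $Q_{\sqrt t/2}(t,y)$ gives
$$p^D(t,x,y)\le\frac N{m(B_{\sqrt t}(y))}\sup_{s\le t}\mathbb P_x\big(X_s\in B_{\sqrt t/2}(y)\big).$$
If $|x-y|\ge\sqrt t$, apply (11) with $\ell=|x-y|/2$. This proves the upper bound in (2).

**Lower bounds.** Let $r=\sqrt t\le1$, $B=B_r(x)$ and $v(s,z)=4m(B)p^D(s,x,z)$. For $\varepsilon r^2/2\le s\le\varepsilon r^2$, estimate (14) gives $\int_Bv\,dm\ge3m(B)$. Lemma 4 and doubling give $v\le N$ on $B$ at these times. Hence $m(B\cap\{v\ge1\})\ge2m(B)/N$. Lemma 5 for $\widehat L$ on $Q_r(t,x)$ yields
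$$p^D(t,x,z)\ge\frac c{m(B_{\sqrt t}(x))}\qquad\text{for }|z-x|<\sqrt t/4.$$
This argument needs only $\operatorname{dist}(x,D^c)\ge2$.

For general $t,x,y$, let $s=t/j\le1$. Divide the segment from $x$ to $y$ into $j$ equal pieces, each of length at most $\sqrt s/12$. In the Chapman–Kolmogorov identity, restrict the intermediate variables to balls of radius $\sqrt s/12$ around the division points. The last estimate and doubling give (13), which implies the lower bound in (2). $\square$

## 6. Proof of Theorem 2

We return to measurable coefficients and to the sequence $(L_n,\rho_n)$ of §2. All further subsequences are chosen by one diagonal argument. Write $\tau_k=\tau_{B_k}$.

### The process

Choose $\psi_k\in C_c^\infty(B_{k+1})$ with $0\le\psi_k\le1$ and $\psi_k=1$ on $B_k$. Let $L_{n,k}$ have the coefficients
$$M_{n,k}=\psi_{k+1}M_n+(1-\psi_{k+1})I,\qquad b_{n,k}=\psi_kb_n.$$
Apply (1) for $L_n$ to $\psi_k\varphi$. This shows that, for every $\delta'\in(\delta,\delta_d)$, the operator $L_{n,k}$ satisfies the uniform hypothesis $(H_{\delta'})$ with constants independent of $n$. Denote its diffusion laws by $\mathbb P^{n,k}_x$ and its semigroup by $T^{n,k}_t$.

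Let $f\in C_0(\mathbb R^d)$. By (10) and (11), the functions $T^{n,k}_tf(x)$ are equicontinuous on $[0,T]\times\mathbb R^d$ and vanish at infinity uniformly in $n$. Along a subsequence they converge uniformly, for all $f$, $T$ and $k$. For each $k$ the limit is a Feller semigroup.

By (11), $\mathbb E^{n,k}_x|X_t-X_s|^4\le N_k|t-s|^2$ for $|t-s|\le1$. So the laws are tight on $C([0,\infty),\mathbb R^d)$. Their finite-dimensional distributions converge, by convergence of the semigroups. Hence $\mathbb P^{n,k}_x\Rightarrow\mathbb P^k_x$ for every $x$, and $(\mathbb P^k_x)$ is a continuous Feller process. In particular it is strong Markov.

For $l>k$, the laws $\mathbb P^{n,k}_x$ and $\mathbb P^{n,l}_x$ agree on bounded continuous functionals of $X|_{[0,t]}$ that vanish outside the open set $\{t<\tau_k\}$. So do their limits. Thus the laws of the stopped paths $X_{\cdot\wedge\tau_k}$ are consistent. Their projective limit defines $\mathbb P_x$ up to $\zeta=\lim_k\tau_k$, and we send the process to the point at infinity at time $\zeta$. The strong Markov property holds before each $\tau_k$, and therefore holds after letting $k\to\infty$.

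By (11), for each $j$ there is $t_j>0$ with $\mathbb P_y(\tau_{j+1}>t_j)\ge1/2$ for $|y|\le j$. By the strong Markov property and the conditional Borel–Cantelli lemma, only finitely many passages from $\overline{B_j}$ to $\partial B_{j+1}$ occur in bounded time. Hence $|X_t|\to\infty$ as $t\uparrow\zeta<\infty$. The paths are thus continuous in the compactification, and with the usual augmented filtration $X$ is a Hunt process.

### Parts (i) and (ii)

Let $p^{n,k}$ be the kernel, relative to $m_n$, of $L_n$ killed on leaving $B_k$. By Lemma 4 and (10), these kernels are locally bounded and locally Hölder continuous on $(0,\infty)\times B_k\times B_k$, uniformly in $n$. We may assume that $p^{n,k}\to p^k$ locally uniformly.

The kernels $p^k$ increase with $k$. On a fixed compact set, their bounds are independent of all large $k$. Hence $p=\lim_kp^k$ is locally Hölder continuous and satisfies (2), (12) and (13) locally. In particular, $p>0$. Fatou's lemma gives $\int p(t,x,y)\,m(dx)\le1$.

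Let $x\in B_k$ and $0\le f\in C_c(B_k)$. Apply the portmanteau theorem to $\mathbb P^{n,k+1}_x$, using the open set $\{\sup_{s\le t}|X_s|<k\}$ and the closed set $\{\sup_{s\le t}|X_s|\le k\}$. It gives
$$\mathbb E_x[f(X_t);\,t<\tau_k]\le\int p^k(t,x,y)f(y)\,m(dy)\le\mathbb E_x[f(X_t);\,t<\tau_{k+1}].$$
Letting $k\to\infty$ identifies $p$ as the transition density.

For $f\in C_c$, the solution $\int p^{n,k}(t,x,y)f(y)\,m_n(dy)$ is bounded by $\|f\|_\infty$. By Lemma 4, it is also locally bounded by $N\|f\|_{L^1(m_n)}$. Apply (10), pass to the limit, and use duality. On compact subsets of $(0,\infty)\times\mathbb R^d$ we obtain
$$\|p(t,x,\cdot)-p(t',x',\cdot)\|_{L^1(m)\cap L^\infty(m)}\le N\big(|x-x'|+|t-t'|^{1/2}\big)^\gamma,$$
together with a bound on $\|p(t,x,\cdot)\|_{L^\infty(m)}$. This completes (i) and (ii).

### Parts (iii) and (iv)

Let $f\ge0$ vanish outside $B_R$, and let $x\in B_R$. Split the integration according to the dyadic size of $\max(\sqrt t,|x-y|)$. By (12) and doubling,
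$$\int_0^TP_tf(x)\,dt\le N\sum_{j\ge0}4^{-j}\langle f\rangle_{B_{2^{-j}}(x)}+N\int f\,dm.$$
If $q>\theta'$, Hölder's inequality and (4) give $\langle f\rangle_{B_r(x)}\le Nr^{-d/q}\|f\|_q$. The series then converges when $q>d/2$. If $f$ is locally form-bounded, (5) gives $\langle f\rangle_{B_r(x)}\le N/r$, and the series again converges. The same inequalities bound $\int f\,dm$. This proves (iii).

In the uniform case all constants are independent of $R$. For $t\le1$, estimate (11) passes to the limit as
$$\int_{B_\ell(x)}p(t,x,y)\,m(dy)\ge1-Ne^{-c\ell^2/t}.$$
Together with (i), this gives conservativeness and the Feller property. The same estimate for $\widehat L_n$ gives $\int p(t,x,y)\,m(dx)=1$. This proves (iv).

### Part (v)

**Continuity of the form.** For $u,v\in C_c^\infty$, put $\beta(u,v)=\int v\,J\cdot\nabla u\,dx$. This form is antisymmetric, because $\operatorname{div}J=0$.

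Let $u,v\in C_c^\infty(B_k)$, and put $u_j=u*\phi_{2^{-j}}$ and $v_j=v*\phi_{2^{-j}}$. Then
$$\beta(u,v)=\beta(u_0,v_0)+\sum_{j\ge0}\big[\beta(u_{j+1},v_{j+1}-v_j)-\beta(v_j,u_{j+1}-u_j)\big].$$
Since $\rho^{-1}\in L^1_{\rm loc}$,
$$|\beta(u_0,v_0)|\le N\|u\|_{L^1(dx)}\|v\|_{L^1(dx)}\le N\|u\|_{L^2(m)}\|v\|_{L^2(m)}.$$
On a dyadic cube $Q$ of side $\ell(Q)=2^{-j}$, the unweighted $L^1$ Poincaré inequality gives
$$|\nabla u_j|+|\nabla u_{j+1}|+2^j|u_{j+1}-u_j|\le N\inf_Q\mathcal M|\nabla u|,$$
and likewise for $v$. The series is therefore bounded by $N\sum_Qa_Q\inf_QF$, where
$$a_Q=\ell(Q)\int_Q|J|\,dx,\qquad F=\mathcal M|\nabla u|\;\mathcal M|\nabla v|.$$
The sum runs over dyadic cubes of side at most $1$ in $K=[-k-1,k+1)^d$. For each such cube $Q'$, (6) gives
$$\sum_{Q\subset Q'}a_Q=2a_{Q'}\le Nm(Q').$$
Apply this to the maximal cubes on which $\inf F>\lambda$, and integrate in $\lambda$. We get
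$$\sum_Qa_Q\inf_QF\le N\int_KF\,dm\le N\|\nabla u\|_{L^2(m)}\|\nabla v\|_{L^2(m)}.$$
Thus $\mathcal E$ is continuous. Since $\mathcal E(u,u)=\int|\nabla u|_A^2\,dm$, the Lax–Milgram theorem gives the unique solution $u^k$.

**Identification of $u^k$.** Let $\operatorname{supp}f\subset B_k$, and let $w_n$ solve $(\alpha-L_n)w_n=f$ in $B_k$ with zero boundary values. Then $w_n$ converges boundedly and pointwise to
$$w(x)=\int_0^\infty e^{-\alpha t}\int p^k(t,x,y)f(y)\,m(dy)\,dt.$$
Testing with $w_n\rho_n$ shows that $\rho_n^{1/2}\nabla w_n$ is bounded in $L^2(B_k)$. By (8), $\rho_n^{\pm1/2}\to\rho^{\pm1/2}$ in $L^2(B_k)$. It follows that the zero extension of $w$ lies in $W^{1,1}(\mathbb R^d)$, and that $\rho_n^{1/2}\nabla w_n\rightharpoonup\rho^{1/2}\nabla w$ in $L^2$. Using (8) once more, we obtain
$$\int M\nabla w\cdot\nabla\varphi\,dm+\int wJ\cdot\nabla\varphi\,dx+\alpha\int w\varphi\,dm=\int f\varphi\,dm\tag{15}$$
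for all $\varphi\in C_c^\infty(B_k)$.

The functions $w^\varepsilon(x)=(w*\phi_\varepsilon)((1+2\varepsilon)x)$ belong to $C_c^\infty(B_k)$ and are uniformly bounded. They converge a.e. to $w$, their gradients converge a.e. to $\nabla w$, and $|\nabla w^\varepsilon|\le N\mathcal M|\nabla w|$. By dominated convergence, $w\in H^1_0(B_k,m)$ and the first two terms of (15) equal $\mathcal E(w,\varphi)$. Hence $w=u^k$. Since $p^k\uparrow p$, part (v) follows. $\square$

## 7. Proof of Theorem 3

We may assume $q<\infty$. Mollification preserves local form bounds and local $L^q$ bounds. By (4) and (5), the functions $(1+|G*\phi_{1/n}|)\rho_n$ are therefore bounded in $L^{p_1}_{\rm loc}$ for some $p_1>1$. Vitali's theorem gives $\rho_nL_n\varphi\to\rho L\varphi$ in $L^1$. This proves the first assertion.

Now fix $k$ and $x$. The Itô drift of $L_{n,k}$ is
$$G_{n,k}=\psi_kb_n+\psi_{k+1}(g*\phi_{1/n})+(M_n-I)^T\nabla\psi_{k+1}.$$
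The coefficients $A_{n,k}$ and $G_{n,k}$ converge a.e. to limits $\tilde A$ and $\tilde G$, which equal $A$ and $G$ on $B_k$. Let $\tilde L$ be the corresponding operator.

Choose $\delta'>\delta$ so close to $\delta$ that the inequality $q>\theta'$ persists. Let $\tilde\rho_n$ be normalized invariant densities for $L_{n,k}$. As in §2, a subsequence converges a.e. to some $\tilde\rho$. As above, the functions $(1+|G_{n,k}|)\tilde\rho_n$ are locally uniformly integrable.

Fix $0<s<t$, $\varphi\in C_c^\infty$, and a ball $B$ containing $\operatorname{supp}\varphi$. By (12) with $D\uparrow\mathbb R^d$, every Borel $F\ge0$ vanishing outside $B$ satisfies
$$\mathbb E^{n,k}_x\int_s^tF(X_u)\,du\le N\int F\tilde\rho_n\,dx,\qquad\mathbb E^k_x\int_s^tF(X_u)\,du\le N\int F\tilde\rho\,dx.\tag{16}$$
The second inequality follows from the first for continuous $F$, and hence for Borel $F$.

Let $\Psi$ be a continuous functional of $X|_{[0,s]}$ with $|\Psi|\le1$. Then
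$$\mathbb E^{n,k}_x\Big[\Psi\Big(\varphi(X_t)-\varphi(X_s)-\int_s^tL_{n,k}\varphi(X_u)\,du\Big)\Big]=0.$$
Choose $F\in C_c(B)$ with $\int|\tilde L\varphi-F|\tilde\rho\,dx<\varepsilon$. By Vitali's theorem, $\int|L_{n,k}\varphi-F|\tilde\rho_n\,dx<\varepsilon$ for large $n$. Replace $L_{n,k}\varphi$ by $F$, pass to the weak limit, and replace $F$ by $\tilde L\varphi$. By (16), the total error is at most $2N\varepsilon$. So the identity holds for $\mathbb P^k_x$ and $\tilde L$.

Take $\varphi$ locally equal to $x_i$ and to $x_ix_j$. It follows that
$$Z^s_t=X_t-X_s-\int_s^t\tilde G(X_u)\,du,\qquad t\ge s,$$
is a continuous local martingale with covariation $2\int_s^t\tilde A(X_u)\,du$. The drift integral converges absolutely by (16).

Since $\tilde A$ is bounded, Doob's inequality and monotone convergence give
$$\mathbb E^k_x\sup_{0<u\le v\le s}|Z^u_v|^2\le Ns.$$
Hence $Z_t=\lim_{s\downarrow0}Z^s_t$ exists a.s. and in $L^2$. It is a continuous martingale starting at zero, with covariation $2\int_0^t\tilde A(X_u)\,du$.

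Stop at $\tau_k$ and let $k\to\infty$. The representation theorem for continuous local martingales [19, Chapter V] gives the Brownian motion $W$ and the stated equation. If $q>d/2$, Theorem 2(iii) gives $\mathbb E_x\int_0^{t\wedge\tau_k}|G(X_u)|\,du<\infty$ for every $k$. $\square$

## 8. Proof of Theorem 4

Hardy's inequality gives $(H_{\delta_d})$.

(i) For a radial function, $L[\psi(|x|)]=\psi''(|x|)$ when $x\ne0$. Let $\mu$ be a positive Radon measure with $b\in L^1_{\rm loc}(\mu)$ and $\int L\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty$. Testing with $\psi\in C_c^\infty(0,\infty)$ shows that the image of $\mu$ under $x\mapsto|x|$ equals $(a_0+a_1r)\,dr$ on $(0,\infty)$.

Since $b\in L^1_{\rm loc}(\mu)$, we have $a_0=0$. Testing with $\psi$ equal to $1$ near zero gives
$$0=a_1\int_0^\infty r\psi''(r)\,dr=a_1.$$
So $\mu$ is concentrated at the origin. A test function equal to $|x|^2$ near zero now gives $\mu=0$.

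(ii) Suppose that $X$ is a weak solution up to its explosion time. The occupation time formula for the first coordinate shows that $X$ spends zero Lebesgue time at the origin. By Itô's formula and Lévy's characterization, $Y=|X|^2/2$ therefore satisfies
$$dY=2\sqrt Y\,d\beta+dt$$
for a one-dimensional Brownian motion $\beta$.

By uniqueness for squared Bessel processes [19, Chapter XI], $\sqrt Y$ has the law of the absolute value of a Brownian motion. In particular, $X$ does not explode. The occupation density $\ell_t^a$ of $\sqrt Y$ is continuous in $a\ge0$, and $\ell_t^0>0$ after the first visit to zero, which occurs a.s. For such $t$,
$$\int_0^t|b(X_u)|\,du=\frac{d-1}{\sqrt2}\int_0^\infty\frac{\ell_t^a}{a}\,da=\infty.$$
This contradicts the definition of a weak solution. $\square$
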